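\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\reg}{reg}

\newcommand{\mk}{\Bbbk}
\newcommand{\C}{\mathscr{C}}
\newcommand{\FI}{\mathscr{FI}}
\newcommand{\FPi}{\mathrm{FP}_{\infty}}

\title[Short proofs of Li's bounds]{Short proofs of Li's bounds for homological degrees of representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three main theorems of Li on representations of categories with shift functors. The two general theorems, on super finite presentation and on Castelnuovo--Mumford regularity, are read off from a single inequality. The bound $\hd_s(V) \leqslant \max\{2\gd(V)-1, \td(V)\}+s$ for $\FI$-modules is proved over any commutative ring by one induction, which uses neither the Church--Ellenberg theorem nor any structure theorem for $\FI$-modules. The point is that the torsion in the derivative of a torsionless module is killed by every non-bijective injection.
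\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Shift functors are a basic tool in representation stability theory. Church, Ellenberg, Farb and Nagpal \cite{CEFN} used them to prove Noetherianity for modules over the category $\FI$ of finite sets and injections, and Church and Ellenberg \cite{CE} used them to bound the regularity of these modules. In \cite{Li1}, Li proved two theorems about general linear categories with a shift functor, and combined the second with \cite[Theorem A]{CE} to get a further regularity bound for $\FI$-modules.

We reprove all three theorems. Only elementary homological algebra is assumed, and no proof below depends on a cited result.

\subsection{General results}

Throughout, $\mk$ is a commutative ring and $\C$ is a $\mk$-linear category with objects $0,1,2,\ldots$ such that $\C(i,j)=0$ for $i>j$. A \emph{$\C$-module} is a $\mk$-linear functor $V$ from $\C$ to $\mk$-modules. We write $V_n$ for its value on $n$ and put
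\[
\deg(V)=\sup\{n \mid V_n\neq 0\}, \qquad \sup\emptyset=-\infty .
\]
Let $J=\bigoplus_{i<j}\C(i,j)$, and let $H_s(V)=\Tor_s^{\C}(\C/J,V)$ be the left derived functors of $H_0(V)=V/JV$. The \emph{homological}, \emph{generating} and \emph{torsion degrees} of $V$ are
\[
\hd_s(V)=\deg H_s(V), \qquad \gd(V)=\hd_0(V), \qquad \td(V)=\deg\{v\in V \mid Jv=0\}.
\]
If $\deg(V)<\infty$, then $\td(V)=\deg(V)$. A finitely generated module of this kind is called a \emph{finitely generated torsion module}. A module is \emph{super finitely presented}, or $\FPi$, if it has a resolution by finitely generated projective modules. We call $\C$ (respectively $V$) \emph{locally finite} if all $\C(i,j)$ (respectively all $V_n$) are finitely generated over $\mk$.

Fix a $\mk$-linear functor $\iota\colon\C\to\C$ with $\iota(n)=n+1$ for all $n$. The \emph{shift functor} is $SV=V\circ\iota$. Write $M(i)=\C(i,-)$. As in \cite{Li1}, we assume throughout that
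\begin{equation}\label{FGP}
SM(i) \text{ is finitely generated and projective for every } i, \tag{FGP}
\end{equation}
and we call $\iota$ \emph{genetic} if in addition $\gd(SM(i))\leqslant i$ for every $i$. Li also requires $\iota$ to be faithful, which we do not need.

\begin{theorem}[{\cite[Theorem 1.2]{Li1}}]\label{first}
Assume that $\mk$ is Noetherian and $\C$ is locally finite. A locally finite $\C$-module $V$ is $\FPi$ exactly when $SV$ is. All finitely generated torsion modules are $\FPi$.
\end{theorem}

\begin{remark}
Local finiteness of $V$ is implicit in \cite[Theorem 1.2]{Li1} and explicit in \cite[Proposition 3.8]{Li1}. Some such condition is necessary, because $SV$ does not see $V_0$.
\end{remark}

\begin{theorem}[{Castelnuovo--Mumford regularity, \cite[Theorem 1.5]{Li1}}]\label{second}
Assume that $\iota$ is genetic, and let $V$ be any $\C$-module.
\begin{enumerate}
\item Let $a\geqslant0$. If $\hd_s(S^aV)\leqslant\gd(S^aV)+s$ for all $s\geqslant0$, then
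\[
\hd_s(V)\leqslant\gd(V)+a+s \quad\text{for all } s\geqslant0.
\]
\item If $\deg(V)<\infty$, then
\[
\hd_s(V)\leqslant\td(V)+s \quad\text{for all } s\geqslant0.
\]
\end{enumerate}
\end{theorem}

Li's statement is the case in which $\mk$ is Noetherian, $\C$ is locally finite and $V$ is $\FPi$.

\begin{remark}
For these two theorems we shorten a known method. The idea of applying $S$ to syzygies is Li's. Gan and Li developed it under other axioms on the functor; see \cite[Lemma 2.2]{GL2} for finite presentation and \cite[Section 4]{GL3} for an inequality of the form \eqref{reg} below. Those arguments carry the higher homology of the syzygies through the induction. Here only their generating degrees are followed, and one inequality (Lemma \ref{recursion}) yields both theorems. It takes the place of the separate recursions in Propositions 3.8, 4.5, 4.6 and Theorem 4.8 of \cite{Li1}.
\end{remark}

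\subsection{Application to $\FI$-modules}

The larger simplification is in the proof of the third theorem.

\begin{theorem}[{\cite[Theorem 1.17]{Li1}}]\label{third}
Every $\FI$-module $V$ over a commutative ring satisfies
\[
\hd_s(V)\leqslant\max\{2\gd(V)-1,\ \td(V)\}+s \quad\text{for all } s\geqslant1.
\]
\end{theorem}

\begin{remark}
Li proved this for finitely generated modules over a field of characteristic $0$. Li and Yu \cite{LY} extended it to Noetherian rings, and Ramos \cite[Section 3]{R} observed that the finiteness assumptions can be dropped.

The earlier proofs known to us embed a torsionless module in an acyclic one and apply the Church--Ellenberg theorem to the cokernel. The embedding comes from \cite{GL1} in characteristic $0$, and in general from Nagpal's theorem \cite{N} that a high shift is $\sharp$-filtered. The shortest version we know is \cite[Corollary 2.5]{Li2}, combined with the homological proof of the Church--Ellenberg theorem by Li \cite[Theorem 2.4]{Li2} or by Gan \cite[Section 3]{G}.

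Our proof uses neither the embedding nor the Church--Ellenberg theorem, and it needs no Noetherianity and no Koszul complex. The one additional ingredient is Lemma \ref{transposition}, which is proved with a single transposition and which we have not found in the literature. Two ideas are borrowed. Induction by alternately removing torsion and taking the derivative goes back to \cite[proof of Theorem B]{CEFN}. Bounding a submodule killed by $J$ through the first homology of the quotient is a step of \cite[proof of Theorem 2.4]{Li2}.
\end{remark}

\subsection{Organization}

Section \ref{sec:prelim} proves the inequality for syzygies. Theorems \ref{first} and \ref{second} are deduced from it in Sections \ref{sec:fp} and \ref{sec:bounds}. Section \ref{sec:FI} proves Theorem \ref{third}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Resolutions}

A module is \emph{free} if it is a direct sum of modules $M(i)$. By induction on the degree, $V$ is generated by the $V_n$ with $n\leqslant\gd(V)$. Hence $V$ is a quotient of a free module with the same generating degree. Repeating this gives exact sequences
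\begin{equation}\label{resolution}
0\to Z^{s+1}\to P^s\to Z^s\to0 \qquad (s\geqslant0)
\end{equation}
with $Z^0=V$, with $P^s$ free, and with $\gd(P^s)=\gd(Z^s)$. Following \cite{LY}, we call such a resolution \emph{adaptable}. We put $P^{-1}=0$. Since $H_s(V)$ is a subquotient of $H_0(P^s)$, we have $\hd_s(V)\leqslant\gd(P^s)$; this holds for every projective resolution.

\subsection{Syzygies under the shift}

The functor $S$ is exact and commutes with direct sums. By \eqref{FGP} it therefore turns free resolutions into projective resolutions.

\begin{lemma}\label{recursion}
If $P^\bullet$ is an adaptable resolution of $V$, then for all $s\geqslant0$,
\[
\gd(P^s)\leqslant 1+\max\{-1,\ \hd_s(SV),\ \gd(SP^{s-1})\}.
\]
\end{lemma}

\begin{proof}
Let $n$ be an integer larger than the maximum. Dimension shifting along $SP^\bullet$ gives an exact sequence
\[
H_s(SV)_n\to H_0(SZ^s)_n\to H_0(SP^{s-1})_n
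\]
(for $s=0$ the first map is the identity). Its outer terms vanish, so $H_0(SZ^s)_n=0$. This says that $Z^s_{n+1}=\sum_{i<n}\iota(\C(i,n))\,Z^s_{i+1}$, and so $H_0(Z^s)_{n+1}=0$. As $\gd(P^s)=\gd(Z^s)$, we are done.
\end{proof}

\section{Super finitely presented modules}\label{sec:fp}

\begin{proof}[Proof of Theorem \ref{first}]
If $V$ is $\FPi$, then so is $SV$, by \eqref{FGP} and the exactness of $S$.

Suppose that $SV$ is $\FPi$, so that $\hd_s(SV)<\infty$ for all $s$. In \eqref{resolution} we may give each $P^s$ finitely many generators in each degree. Indeed, this is possible if $Z^s$ is locally finite, and then $P^s$ and $Z^{s+1}$ are locally finite by the hypotheses on $\C$ and $\mk$. If $P^{s-1}$ is finitely generated, then so is $SP^{s-1}$, and Lemma \ref{recursion} gives $\gd(P^s)<\infty$. By induction, every $P^s$ is finitely generated.

A finitely generated torsion module $V$ is locally finite and has $S^aV=0$ for some $a$. Applying the equivalence $a$ times shows that $V$ is $\FPi$.
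\end{proof}

\section{Upper bounds for homological degrees}\label{sec:bounds}

Let $\reg(V)$ be the least integer $r\geqslant-1$ such that $\hd_s(V)\leqslant r+s$ for all $s\geqslant0$, or $\infty$ if there is none.

\begin{proof}[Proof of Theorem \ref{second}]
Since $\iota$ is genetic, $\gd(SP)\leqslant\gd(P)$ for free modules $P$. Passing to quotients, $\gd(SV)\leqslant\gd(V)$ for all $V$. We claim that
\begin{equation}\label{reg}
\reg(V)\leqslant\reg(SV)+1.
\end{equation}
Suppose that $r=\reg(SV)$ is finite, and let $P^\bullet$ be an adaptable resolution of $V$. If $\gd(P^{s-1})\leqslant r+s$, as is the case for $s=0$, then Lemma \ref{recursion} gives $\gd(P^s)\leqslant r+s+1$. So the last inequality holds for all $s$, which proves \eqref{reg}.

It follows that $\reg(V)\leqslant\reg(S^aV)+a$ for all $a\geqslant0$. We may assume $V\neq0$. In (1), the hypothesis gives $\reg(S^aV)\leqslant\max\{-1,\gd(S^aV)\}\leqslant\gd(V)$, so $\reg(V)\leqslant\gd(V)+a$. In (2), take $a=\td(V)+1$. Then $S^aV=0$, so $\reg(V)\leqslant-1+a=\td(V)$.
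\end{proof}

\section{Homological degrees of $\FI$-modules}\label{sec:FI}

Now let $\C$ be the $\mk$-linearization of the skeleton of $\FI$. We view $\C$-modules as functors on all finite sets, with $V_n=V(\{1,\ldots,n\})$. The shift and the \emph{derivative} \cite{CEFN,CE} are
\[
SV(X)=V(X\sqcup\{*\}), \qquad DV=\operatorname{coker}(V\to SV),
\]
where the map is induced by the inclusions $X\subset X\sqcup\{*\}$. Sorting the injections $\{1,\ldots,i\}\to X\sqcup\{*\}$ by the preimage of $*$ gives
\[
SM(i)\cong M(i)\oplus M(i-1)^{\oplus i}, \qquad DM(i)\cong M(i-1)^{\oplus i},
\]
where $M(-1)=0$. So Theorem \ref{second} applies, and $D$ preserves free modules.

\subsection{Torsion and the derivative}

An element of $V(X)$ is \emph{torsion} if some injection $X\to Y$ kills it. It is then killed by every injection from $X$ into a set with at least $|Y|$ elements, since these factor through the given one. Thus the torsion elements form a submodule $V_T$. We call $V$ \emph{torsionless} if $V_T=0$, that is, if all injections act injectively. The quotient $V_F=V/V_T$ is always torsionless. Moreover,
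\begin{equation}\label{td}
\deg(V_T)=\td(V).
\end{equation}
Indeed, elements killed by $J$ are torsion. Conversely, if we push a nonzero torsion element forward by adding one point at a time, its last nonzero image is killed by $J$.

The first lemma is essentially known; compare \cite[Section 2]{LY} and the mapping cone in \cite[Section 2]{G}.

\begin{lemma}\label{derivative}
If $V$ is torsionless, then $\gd(DV)\leqslant\gd(V)-1$, and $\hd_s(V)=\hd_s(DV)+1$ for $s\geqslant1$.
\end{lemma}

\begin{proof}
For every module $W$, both $H_0(DW)(X)$ and $H_0(W)(X\sqcup\{*\})$ are the quotient of $W(X\sqcup\{*\})$ by the images of the $W(A)$ with $A\subsetneq X\sqcup\{*\}$. Hence $H_0(DW)_n=H_0(W)_{n+1}$, naturally in $W$.

Let $P^\bullet\to V\to0$ be a free resolution. All terms of this exact complex are torsionless, so it embeds in its shift, which is also exact. The quotient $DP^\bullet\to DV\to0$ is therefore exact, and is a free resolution of $DV$. Thus $H_s(DV)_n\cong H_s(V)_{n+1}$ for all $s,n\geqslant0$. Finally, $H_s(V)_0=0$ for $s\geqslant1$, because $W\mapsto H_0(W)_0=W_0$ is exact.
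\end{proof}

The derivative of a torsionless module can have torsion, but this torsion dies in one step.

\begin{lemma}\label{transposition}
If $V$ is torsionless and $T=(DV)_T$, then $JT=0$.
\end{lemma}

\begin{proof}
Let $v\in V(X\sqcup\{*\})$ represent an element of $DV(X)$ that is killed by an inclusion $X\subseteq Y$. Take a new point $b$ and put $\Omega=Y\sqcup\{*,b\}$. Since $V$ is torsionless, we may regard the $V(A)$ with $A\subseteq\Omega$ as submodules of $V(\Omega)$. The assumption on $v$ then reads $v\in V(Y)$.

The transposition $\sigma=(*\ b)$ acts as the identity on $V(Y)$ and carries $V(X\sqcup\{*\})$ to $V(X\sqcup\{b\})$. So $v=\sigma v\in V(X\sqcup\{b\})$, and the class of $v$ in
\[
DV(X\sqcup\{b\})=V(X\sqcup\{b,*\})/V(X\sqcup\{b\})
\]
is zero. Every non-bijective injection out of $X$ factors through $X\subset X\sqcup\{b\}$, so $JT=0$.
\end{proof}

\subsection{The bound}

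\begin{proposition}\label{torsionless}
Let $d\geqslant0$ be an integer, and let $V$ be torsionless with $\gd(V)\leqslant d$. Then $\hd_s(V)\leqslant2d-1+s$ for all $s\geqslant1$.
\end{proposition}

\begin{proof}
We use induction on $d$. By Lemma \ref{derivative}, $\gd(DV)\leqslant d-1$, and it suffices to prove
\begin{equation}\label{goal}
\hd_s(DV)\leqslant2d-2+s \qquad (s\geqslant1).
\end{equation}
If $d=0$, then $DV=0$ and \eqref{goal} holds. Let $d\geqslant1$, and consider
\[
0\to T\to DV\to F\to0, \qquad T=(DV)_T,\quad F=(DV)_F.
\]
The module $F$ is torsionless with $\gd(F)\leqslant d-1$, so $\hd_s(F)\leqslant2d-3+s$ for $s\geqslant1$ by induction. Lemma \ref{transposition} gives $H_0(T)=T$, so there is an exact sequence
\[
H_1(F)\to T\to H_0(DV).
\]
Hence $\deg(T)\leqslant\max\{2d-2,\,d-1\}=2d-2$, and Theorem \ref{second}(2) gives $\hd_s(T)\leqslant2d-2+s$. Now \eqref{goal} follows from the exact sequence $H_s(T)\to H_s(DV)\to H_s(F)$.
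\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
We may assume that $V\neq0$ and that $\gd(V),\td(V)<\infty$. By \eqref{td} and Theorem \ref{second}(2), $\hd_s(V_T)\leqslant\td(V)+s$. By Proposition \ref{torsionless} with $d=\gd(V)$, $\hd_s(V_F)\leqslant2\gd(V)-1+s$. The exact sequence $H_s(V_T)\to H_s(V)\to H_s(V_F)$ completes the proof.
\end{proof}

The module of \cite[Example 5.20]{Li1} shows that the estimate for $\deg(T)$ can be attained.

\begin{example}
Let $\mk$ be a field of characteristic $0$, write $e_x$ ($x\in X$) for the basis of $M(1)(X)$, and let $V\subset M(1)$ be generated by $e_1+e_2\in M(1)_2$, so that $d=2$. The dimensions of $V_0,V_1,V_2,\ldots$ are $0,0,1,3,4,5,\ldots$, and those of $DV$ are $0,1,2,1,1,\ldots$. Taking the coefficient of $e_*$ defines a map from $DV$ to the torsionless module $M(0)$, which is onto in every positive degree. Its kernel is one-dimensional and lies in degree $2$. So this kernel is $T$, and $\deg(T)=2d-2$.
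\end{example}

\end{document}
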